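\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\uc}{uc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Regularity and Rank of Vector Bundles on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}
\footnotetext{Mathematics Subject Classification 2020: 14J60, 14M15, 13C14.\\
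Keywords: Ulrich bundles on Grassmannians, Castelnuovo--Mumford regularity.}}

\begin{abstract}
We prove that a vector bundle on a Grassmannian has large rank if the sum of
its regularity and that of its dual is nearly minimal. In particular, for
$2\le a\le b$, every Ulrich bundle on the Grassmannian of $a$-dimensional
quotients of $\mathbb C^{a+b}$ has rank at least $(2b/a)^{\gamma a^2}$, where
$\gamma>0$ is an absolute constant. This is exponential in the dimension when
$b/a$ is bounded. When $b\ge a^{1+\varepsilon}$, it gives the logarithm of the
Ulrich complexity of the Pl\"ucker embedding up to a constant factor. For
Grassmannians of lines we find the Ulrich complexity itself up to a factor of
two.
\end{abstract}

\section*{Introduction}

On projective space, the theorems of Horrocks and of Evans and Griffith
(\cite{EG}) recognize sums of line bundles from the vanishing of the groups
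$H^i(E(t))$. On a Grassmannian there are many other bundles without
intermediate cohomology. The known splitting criteria and characterizations of
the universal bundles (\cite{Ot}, \cite{AG}, \cite{AM}, \cite{AT}) therefore
assume further vanishings, for the tensor products of $E$ with homogeneous
bundles. Arrondo and Malaspina \cite{AM} organize such vanishings into a notion
of regularity, and show that fewer of them are needed when the rank is small.
Here we ask how the rank is constrained by the groups $H^i(E(t))$ alone.

The extreme case is that of Ulrich bundles, i.e.\ nonzero bundles $E$ on a
polarized variety $(X,H)$ such that $E\otimes H^{-j}$ has no cohomology for
$j=1,\dots,\dim X$. Eisenbud, Schreyer and Weyman \cite{ESW} asked for their
smallest rank, now called the Ulrich complexity $\uc(X)$ (\cite{BES}). Let
$G=G(k,n)$ be the Grassmannian of $k$-planes in $\PP^n$ in its Pl\"ucker
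embedding. Put $a=k+1$, $b=n-k$, and assume $2\le a\le b$. Costa and
Mir\'o-Roig \cite{CM} classified the irreducible homogeneous Ulrich bundles on
$G$ and found that their smallest rank is $b^{a(a-1)/2}$. For arbitrary Ulrich
bundles on $G$, we know of no earlier general lower bound that grows with $a$
and $b$.

Lower bounds have been obtained mainly on hypersurfaces and complete
intersections. There is a bound of order $\sqrt{\dim X}$ in \cite{BES}, a linear
one in \cite{LRT}, and, for fixed degrees, an exponentially large divisor of the
rank in \cite{DRV}. The last two use that the Ulrich condition essentially
determines the Chern character, which is false on $G$. Moreover, when $a$ and
$b$ are coprime, $G$ has Ulrich bundles of coprime ranks, so no divisibility
argument can give anything.

We prove that there is an absolute constant $\gamma>0$ such that
$$\Big(\frac{2b}{a}\Big)^{\gamma a^2}\ \le\ \uc(G)\ \le\ b^{a(a-1)/2}.$$
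Thus $\log\uc(G)$ has order $a^2\log b$ whenever $b\ge a^{1+\varepsilon}$, and
every Ulrich bundle on $G(k,2k+1)$ has rank at least $2^{\gamma\dim G}$. The
lower bound is a special case of a statement about the Castelnuovo--Mumford
regularity of arbitrary bundles. One always has
$\reg E+\reg E^\vee\ge(a-1)(b-1)$, with equality exactly for the twists of
Ulrich bundles, and we show that
$$\reg E+\reg E^\vee\le (a-1)(b-1)+\gamma\, a\sqrt{ab}
\quad\Longrightarrow\quad \rk E\ge\Big(\frac{2b}{a}\Big)^{\gamma a^2}.$$
The corresponding statement holds for every polarization of $G$, with the same
constant.

The first section collects what we need about Grassmannians, regularity and
partitions. In the second section we expand the class of a bundle in a basis of
the Grothendieck ring that multiplies by the ordinary Littlewood--Richardson
rule. We prove that the coefficients of a sufficiently regular bundle are
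nonnegative (Proposition \ref{positive}). This positivity replaces the missing
knowledge of the Chern character.

The third section contains the main result (Theorem \ref{main}). The idea is
that $\sO_G$ is a direct summand of $E\otimes E^\vee$ which accounts for a
fraction $1/(\rk E)^2$ of it. We build a positive functional that is unusually
small on a twist of $E\otimes E^\vee$, so that this fraction must be small too.
The functional is estimated by means of the Hilbert polynomial of $E$ and of
integrals over the unitary group.

In the last section we turn to the Grassmannians of lines. Using the exact
sequences of \cite{AM}, we show that $n/2<\uc(G(1,n))\le n-1$, and we
characterize $S^{n-2}Q$ among Ulrich bundles (Theorem \ref{lines}).

\section{Preliminaries}

We work over $\mathbb C$. Let $G=G(k,n)$, $a=k+1$, $b=n-k$ and $N=\dim G=ab$. We
always assume $2\le a\le b$; up to isomorphism this excludes only projective
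spaces. Note that $a+b\le N$. In the universal sequence
\begin{equation}\label{univ}
0\to S^\vee\to V\otimes\sO_G\to Q\to0
\end{equation}
the bundles $Q$ and $S$ have ranks $a$ and $b$. We have
$\sO_G(1)=\det Q=\det S$ and $\omega_G=\sO_G(-a-b)$.

Put $\delta=(a-1,\dots,1,0)$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For a
nonincreasing $\alpha\in\ZZ^a$, let $\Sigma^\alpha Q$ be the corresponding Schur
functor of $Q$. By Bott's theorem (see \cite[Chapter 4]{We}), $\Sigma^\alpha Q$
has no higher cohomology if $\alpha_a\ge0$, and for every $\alpha$
\begin{equation}\label{weyl}
\chi(\Sigma^\alpha Q)=
\frac{\Delta(x)\prod_{i=1}^a(x_i+1)\cdots(x_i+b)}{b!\,(b+1)!\cdots(a+b-1)!},
\qquad x=\alpha+\delta .
\end{equation}
In particular
\begin{equation}\label{hilbG}
P(t):=\chi(\sO_G(t))=\frac{\deg G}{N!}\prod_{i=1}^a\prod_{j=1}^b(t+i+j-1).
\end{equation}
The bundles $\Sigma^\alpha Q$ with $b\ge\alpha_1\ge\dots\ge\alpha_a\ge0$
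generate the Grothendieck group $K(G)$ (\cite{Ka}).

We also need the relative form of Bott's theorem. Let $\pi:Fl\to G$ be the
bundle of complete flags $U_1\subset\dots\subset U_a=Q^\vee$. Put
$L_i=(U_i/U_{i-1})^\vee$ and $L^\nu=\bigotimes L_i^{\nu_i}$ for $\nu\in\ZZ^a$.
If $\nu$ has two equal entries, all direct images of $L^{\nu-\delta}$ vanish.
Otherwise exactly one is nonzero. It lies in degree at most $\binom a2$ and
equals $\Sigma^\alpha Q$, where $\alpha+\delta$ is the decreasing rearrangement
of $\nu$. In $K$-theory,
\begin{equation}\label{push}
\pi_*[L^{\nu-\delta}]=\det(L_j^{\nu_i})/\Delta(L).
\end{equation}

Fix a polarization $H=\sO_G(d)$, $d\ge1$. A bundle $E$ is $m$-regular if
$H^p(E\otimes H^{m-p})=0$ for all $p>0$, and $\reg E$ is the least such $m$. The
notation $E(t)$ always means $E\otimes\sO_G(t)$.

\begin{definition}
The \emph{defect} of a nonzero vector bundle $E$ on $(G,H)$ is
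$$\df E=\reg E+\reg(E^\vee\otimes\omega_G)-N-1.$$
For $d=1$ it equals $\reg E+\reg E^\vee-(a-1)(b-1)$.
\end{definition}

\begin{remark}\label{projection}
Let $\phi:G\to\PP^N$ be a finite map with $\phi^*\sO(1)=H$. Then $F=\phi_*E$ is
a vector bundle, and $F^\vee=\phi_*(E^\vee\otimes\omega_G\otimes H^{N+1})$ by
duality. Hence $\df E=\reg F+\reg F^\vee$. Twist $E$ by a power of $H$ so that
$\reg E=0$, and put $\rho=\df E$. Then $F$ and $F^\vee(\rho)$ are globally
generated. It follows that $\rho\ge0$, with equality if and only if $F$ is
trivial, that is, if and only if $E$ is Ulrich (\cite[Proposition 2.1]{ESW}).
Taking $\rk F$ general sections and dualizing, we also see that both $F$ and
$F^\vee(\rho)$ are subsheaves of $\sO(\rho)^{\oplus\rk F}$.
\end{remark}

\begin{example}\label{examples}
Let $d=1$. Line bundles have defect $(a-1)(b-1)$. On $G(1,n)$, the bundle $S^jQ$
has defect $n-2-j$ for $0\le j\le n-2$. The bundle $\Sigma^{(b-1)\delta}Q$ is
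Ulrich of rank $b^{a(a-1)/2}$ (\cite{CM}). Exchanging $Q$ and $S$ gives an
Ulrich bundle of rank $a^{b(b-1)/2}$.

No line bundle is Ulrich, for any $d$. Indeed, \eqref{hilbG} has a multiple
root, while the Hilbert polynomial of an Ulrich bundle has $N$ distinct roots.
\end{example}

Part (i) of the next lemma is known; see \cite{Ar} and \cite[Theorem 3.4]{To}.

\begin{lemma}\label{tensor}
Let $F$ be a $0$-regular vector bundle on $G$.
\begin{itemize}
\item[(i)] If $F'$ is a $0$-regular vector bundle, so is $F\otimes F'$.
\item[(ii)] If $\alpha_a\ge dN$, then $F\otimes\Sigma^\alpha Q$ has no higher
cohomology.
\end{itemize}
\end{lemma}

\begin{proof}
The homogeneous coordinate ring of $(G,H)$ is Koszul (\cite{Ke}, \cite{BF}). By
\cite{AE}, the regularity of a module over a Koszul ring is at most its
regularity over the ambient polynomial ring. Applied to
$\bigoplus_{j\ge0}H^0(F\otimes H^j)$, this gives a left resolution of $F$ whose
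$j$-th term is a sum of copies of $H^{-j}$. So, for any vector bundle $T$, the
group $H^p(F\otimes T)$ vanishes if $H^{p+j}(T\otimes H^{-j})=0$ for
$0\le j\le N-p$. Take $T=F'\otimes H^{-p}$ for (i) and $T=\Sigma^\alpha Q$ for
(ii).
\end{proof}

All our partitions have at most $a$ rows. We write $|\lambda|$ for the size of
$\lambda$ and $c(\square)=j-i$ for the content of the box in row $i$ and column
$j$. We write $s_\lambda$ for the Schur function, $c^\kappa_{\lambda\mu}$ for
the Littlewood--Richardson coefficients, and $f^{\nu/\lambda}$ for the number of
standard tableaux of shape $\nu/\lambda$. Recall the hook-content formula
\begin{equation}\label{hook}
s_\lambda(1^t)=\frac{f^\lambda}{|\lambda|!}\prod_{\square\in\lambda}(t+c(\square)).
\end{equation}
If $\mu$ lies in the rectangle $(B^a)$, its complement there is
$\mu^c=(B-\mu_a,\dots,B-\mu_1)$. For any symmetric function $x$, the coefficient
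of $s_{(B^a)}$ in $x\,s_\mu$ equals the coefficient of $s_{\mu^c}$ in $x$. In
particular $f^{(B^a)/\mu}=f^{\mu^c}$.

Write $(x)_m=x(x-1)\cdots(x-m+1)$. A formula of Okounkov and Olshanski
(\cite[Theorems 8.1 and 11.1]{OO}) says that
\begin{equation}\label{OO}
s^*_\lambda(\nu):=(|\nu|)_{|\lambda|}\frac{f^{\nu/\lambda}}{f^\nu}
=\sum_T\prod_{\square\in\lambda}\big(\nu_{T(\square)}-c(\square)\big).
\end{equation}
Here $T$ runs over the fillings of $\lambda$ with $1,\dots,a$ that decrease
weakly along rows and strictly down columns. For an integer $B\ge1$ we define
\begin{equation}\label{weight}
w_B(\lambda)=B^{-|\lambda|}s^*_\lambda\big((B^a)\big)
=s_\lambda(1^a)\prod_{\square\in\lambda}\Big(1-\frac{c(\square)}B\Big).
\end{equation}
This number is positive if $\lambda\subset(B^a)$ and zero otherwise.

Finally, we identify $\lambda$ with the diagonal $a\times a$ matrix with entries
$\lambda_i$. Its traceless part is $\lambda^\circ$, and $\|\cdot\|$ is the
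Hilbert--Schmidt norm. Since
$\sum_{\square}c(\square)=\frac12\|\lambda\|^2-\sum_i(i-\frac12)\lambda_i$, we
have
\begin{equation}\label{content}
-a|\lambda|\ \le\ \sum_{\square\in\lambda}c(\square)
-\frac{|\lambda|^2}{2a}-\frac{\|\lambda^\circ\|^2}{2}\ \le\ 0 .
\end{equation}

\section{Regularity and Schur coefficients on $G(k,n)$}

The ring of symmetric Laurent polynomials in $L_1,\dots,L_a$ maps onto $K(G)$ by
$s_\alpha(L)\mapsto[\Sigma^\alpha Q]$. For an element $x$ of this ring, write
$x(t)=x\cdot(L_1\cdots L_a)^t$, and let $\chi(x)$ be the Euler characteristic of
its image. Put $z_i=1-L_i^{-1}$.

\begin{definition}
Substitute $L_i=(1-z_i)^{-1}$ in $x$ and expand the resulting power series as
$\sum_\lambda e_\lambda(x)s_\lambda(z)$. The integers $e_\lambda(x)$ with
$\lambda\subset(b^a)$ are the \emph{Schur coefficients} of $x$.
\end{definition}

\begin{lemma}\label{coefficients}
The Schur coefficients depend only on the image of $x$ in $K(G)$, so they are
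defined for vector bundles. With complements taken in $(b^a)$, they satisfy:
\begin{itemize}
\item[(i)] $e_\lambda(x)=\chi\big(s_{\lambda^c}(z)\,x(-a)\big)$;
\item[(ii)] $e_\kappa(xx')=\sum_{\lambda,\mu}c^\kappa_{\lambda\mu}\,
e_\lambda(x)e_\mu(x')$;
\item[(iii)] $e_\lambda(\sO_G(t))=s_\lambda(1^t)$ for $t\ge0$;
\item[(iv)] for $t\ge0$,
$$\frac{\chi(x(t))}{P(t)}=\sum_{\lambda\subset(b^a)}e_\lambda(x)\,w_b(\lambda)
\prod_{\square\in\lambda}\frac{b}{t+b-c(\square)} .$$
\end{itemize}
\end{lemma}

\begin{proof}
We claim that $\chi(x)=e_{(b^a)}(x(a))$. It suffices to treat $x=s_\alpha(L)$.
Put $\nu=\alpha+\delta$. From $L_i-L_j=L_iL_j(z_i-z_j)$ we get
$$x(a)\,\Delta(z)=\det\big((1-z_j)^{-\nu_i-1}\big).$$
The number $e_{(b^a)}(x(a))$ is the coefficient of $\prod_j z_j^{b+a-j}$ in this
series, namely $\det\binom{\nu_i+b+a-j}{b+a-j}$. Extract
$(\nu_i+1)\cdots(\nu_i+b)$ from row $i$ and $1/(b+a-j)!$ from column $j$. What
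remains is $\Delta(\nu)$, so the claim follows from \eqref{weyl}.

The claim gives (i), and (i) shows that $e_\lambda$ factors through $K(G)$. Part
(ii) is clear, and (iii) is Cauchy's identity. The claim and (iii) give
$$\chi(x(t))=\sum_\lambda e_\lambda(x)\,s_{\lambda^c}(1^{t+a}),
\qquad P(t)=s_{(b^a)}(1^{t+a}).$$
The boxes of $(b^a)/\lambda^c$ have contents $b-a-c(\square)$ with
$\square\in\lambda$. Hence, by \eqref{hook},
$$\frac{s_{\lambda^c}(1^{t+a})}{s_{(b^a)}(1^{t+a})}
=\frac{s^*_\lambda\big((b^a)\big)}{\prod_{\square\in\lambda}(t+b-c(\square))},$$
which proves (iv).
\end{proof}

The next result is in the spirit of Brion's positivity theorems for the Schubert
basis of $K(G)$ (\cite{Br}). Its proof uses the varieties of Kempf and Laksov
\cite{KL}.

\begin{proposition}\label{positive}
If $F$ is a $0$-regular vector bundle on $(G,H)$, then all the Schur
coefficients of $F(2dN)$ are nonnegative.
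\end{proposition}

\begin{proof}
Fix $\lambda\subset(b^a)$ and put $\nu=\lambda^c+\delta$. Choose subspaces
$W_1\subset\dots\subset W_a$ of $V^*$ of codimensions $\nu_1>\dots>\nu_a$. Then
$\dim W_i\ge i$. Let $Z_0=Fl$, and let $Z_i\subset Z_{i-1}$ be the locus where
$U_i\subset W_i$. Each $Z_i$ is a tower of projective bundles, and has
codimension $\nu_i$ in $Z_{i-1}$. It is the zero scheme of the natural section
of $L_i\otimes(V^*/W_i)$ on $Z_{i-1}$. So $\sO_{Z_i}$ has a Koszul resolution on
$Z_{i-1}$, whose $j$-th term is a sum of copies of $L_i^{-j}$, and
$[\sO_{Z_a}]=\prod z_i^{\nu_i}$ in $K(Fl)$. By \eqref{push},
$$\pi_*[\sO_{Z_a}\otimes L^{-\delta}]=\frac{\det(z_j^{\nu_i})}{\Delta(L)}
=s_{\lambda^c}(z)\,(L_1\cdots L_a)^{1-a}.$$
Put $T=\pi^*F(2dN-1)\otimes L^{-\delta}$. By Lemma \ref{coefficients}(i),
$$e_\lambda(F(2dN))=\chi(Z_a,T).$$
It therefore suffices to prove that $H^p(Z_a,T)=0$ for $p>0$.

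By the successive Koszul resolutions, this follows if
$$H^{p+|j|}(Fl,T\otimes L^{-j})=0$$
for all $j\in\ZZ^a$ with $0\le j_i\le\nu_i$, where $|j|=\sum j_i$. If two of the
$j_i$ are equal, all direct images of $T\otimes L^{-j}$ on $G$ vanish. Otherwise
$|j|\ge\binom a2$. The only nonzero direct image then lies in degree at most
$|j|$, and has the form $F\otimes\Sigma^\alpha Q$ with
$$\alpha_a=2dN-1-\max_i j_i\ \ge\ 2dN-a-b\ \ge\ dN .$$
By Lemma \ref{tensor}(ii) it has no higher cohomology, which gives the required
vanishing.
\end{proof}

\section{The rank of bundles of small defect}

Throughout this section, the constants implied by $O(\cdot)$ are absolute.
Integrals with respect to $dU$ are taken over the unitary group $U(a)$ with its
Haar probability measure. We begin with three estimates that do not involve
vector bundles. The first compares Littlewood--Richardson products with an
integral of Harish-Chandra--Itzykson--Zuber type.

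\begin{lemma}\label{product}
If $\lambda_1+\mu_1\le B$ and $\lambda$ has at most $h$ rows, then
$$\sum_\kappa c^\kappa_{\lambda\mu}w_B(\kappa)\ \le\ w_B(\lambda)\,w_B(\mu)
\int\exp\Big(-\frac{\tr(\lambda U\mu U^*)}{B+h}\Big)\,dU .$$
\end{lemma}

\begin{proof}
Take complements in $(B^a)$. Computing the coefficient of $s_{(B^a)}$ in
$s_\lambda s_\mu s_1^{aB-|\lambda|-|\mu|}$ in two ways gives
$\sum_\kappa c^\kappa_{\lambda\mu}f^{(B^a)/\kappa}=f^{\mu^c/\lambda}$. By the
definition of $s^*$, this means
$$\sum_\kappa c^\kappa_{\lambda\mu}w_B(\kappa)
=w_B(\mu)\,B^{-|\lambda|}s^*_\lambda(\mu^c).$$
Put $y_i=1-\mu_i/(B+h)$. Each factor in formula \eqref{OO} for
$s^*_\lambda(\mu^c)$ has the form $B-\mu_i-c(\square)$, and the hypotheses give
$$0\le B-\mu_i-c(\square)\le(B-c(\square))\,y_i .$$
Summing over the fillings, we obtain
$B^{-|\lambda|}s^*_\lambda(\mu^c)\le w_B(\lambda)\,s_\lambda(y)/s_\lambda(1^a)$.

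Regard $y$ as a diagonal matrix. Let $v$ be a unit highest weight vector in the
irreducible representation of $GL_a$ of weight $\lambda$. By Schur's lemma,
$$\frac{s_\lambda(y)}{s_\lambda(1^a)}=\int\langle UyU^*v,v\rangle\,dU .$$
The integrand is $\prod_jD_j^{\lambda_j-\lambda_{j+1}}$, where $D_j$ is the
leading principal $j\times j$ minor of the positive semidefinite matrix $UyU^*$.
By Hadamard's inequality it is at most $\prod_i(UyU^*)_{ii}^{\lambda_i}$. Now
apply $1-x\le e^{-x}$ to each diagonal entry.
\end{proof}

\begin{lemma}\label{unitary}
Let $A,A'$ be real diagonal $a\times a$ matrices.
\begin{itemize}
\item[(i)] If $\tr A'=0$ and $|A'_i|\le M$ for all $i$, then
$$\log\int e^{\tr(AUA'U^*)}\,dU=O\big(\|A\|^2M^2/a\big).$$
\item[(ii)] Suppose that $A_1\ge\dots\ge A_a$, that $1\le p\le a/2$ and that
$\Gamma=A_p-A_{a+1-p}>0$. Then, for every $\tau>0$,
$$\int e^{-\tau\|A+UA'U^*\|^2}\,dU\le
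\Big(\frac{4a}{\tau\Gamma^2}\Big)^{p(p+1)/2}.$$
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we may integrate over $SU(a)$. By concentration of measure on this group
(\cite[Section 4.4.2]{AGZ}), a function $g$ of mean zero that is $K$-Lipschitz
for the Hilbert--Schmidt metric satisfies $\log\int e^g=O(K^2/a)$. The function
$\tr(AUA'U^*)$ has mean zero and is $2\|A\|M$-Lipschitz.

For (ii), let $u_1,\dots,u_a$ be the columns of $U$. Then
$$\|A+UA'U^*\|^2=\|AU+UA'\|^2=\sum_j\|(A+A'_j\,\mathrm{Id})u_j\|^2 .$$
For each $j$, either the first $p$ or the last $p$ entries of $A$ are all at
distance at least $\Gamma/2$ from $-A'_j$. So the $j$-th term is at least
$\frac14\Gamma^2\|\Pi_ju_j\|^2$, where $\Pi_j$ is a coordinate projection of
rank $p$ that does not depend on $U$.

Let $j\le p$ and $s=p-j+1$. Given $u_1,\dots,u_{j-1}$, the vector $u_j$ is
uniformly distributed on the unit sphere of a subspace of dimension $a-j+1$.
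This subspace contains an $s$-dimensional subspace of the image of $\Pi_j$.
Hence $\|\Pi_ju_j\|^2\ge X$, where $X$ has the beta distribution with parameters
$s$ and $a-p\ge1$. The density of $X$ is at most $a^sx^{s-1}/(s-1)!$, so the
mean of $e^{-\theta X}$ is at most $(a/\theta)^s$. Take
$\theta=\tau\Gamma^2/4$ and integrate successively over $u_p,\dots,u_1$.
\end{proof}

We now introduce a real parameter $q\ge1$ and an integer parameter $B$, subject
to
\begin{equation}\label{parameters}
\max(a,2\ell)\le B\le b,\qquad\text{where }\ \ell=200\Big(\frac qa+\sqrt q\Big).
\end{equation}
In particular $q\le aB/400\le N/400$. We call a partition \emph{small} if its
size is at most $3q$ and all its rows and columns have length at most $\ell$. A
small partition has at most $h:=\min(a,\ell)$ rows.

For $m\le aB$, the numbers
$$\mathbb P_m(\kappa)=f^\kappa f^{(B^a)/\kappa}/f^{(B^a)},\qquad|\kappa|=m,$$
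form a probability distribution. It is the law of the shape filled by
$1,\dots,m$ in a random standard tableau of shape $(B^a)$, studied in \cite{PR}.
The following is the usual first moment bound for longest increasing
subsequences, adapted to this law.

\begin{lemma}\label{tail}
If $m\le3q$, the small partitions have $\mathbb P_m$-probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\nu$ be a single row or a single column of length $j=\lfloor\ell\rfloor+1$.
It is enough to show that $\mathbb P_m(\kappa\supset\nu)\le1/4$, and we may
assume that $j\le m$ and $\nu\subset(B^a)$. If $\kappa\supset\nu$, then by
Frobenius reciprocity the representation $\kappa$ of the symmetric group occurs
in the one induced from $\nu\otimes(\kappa/\nu)$. Thus
$f^\kappa\le\binom mjf^{\kappa/\nu}$. Using \eqref{hook} and \eqref{weight}, we
get
$$\mathbb P_m(\kappa\supset\nu)\le\binom mj\frac{f^{(B^a)/\nu}}{f^{(B^a)}}
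=\binom mj\frac{\prod_{\square\in\nu}(a+c(\square))(B-c(\square))}{j!\,(aB)_j}.$$
Since $a\le B$, each factor in the product is at most $(a+j)B$. Also
$(aB)_j\ge(aB/2)^j$ and $j!\ge(j/e)^j$. So the probability is at most
\[
\Big(6e^2q\Big(\frac1{j^2}+\frac1{aj}\Big)\Big)^j
\le\Big(6e^2\Big(\frac1{40000}+\frac1{200}\Big)\Big)^j\le\frac14 .\qedhere
\]
\end{proof}

Put $\psi_B(\lambda)=w_B(\lambda)\,e^{|\lambda|^2/(2aB)}$ and
\begin{equation}\label{J}
J=\max_{\lambda,\mu\ \mathrm{small}}\
\frac{\psi_B(\lambda)\psi_B(\mu)}{\psi_b(\lambda)\psi_b(\mu)}
\int\exp\Big(-\frac{\tr(\lambda^\circ U\mu^\circ U^*)}{B+h}\Big)\,dU .
\end{equation}
This number depends only on $a,b,q,B$. The next proposition reduces our problem
to estimating it.

\begin{proposition}\label{master}
Let $E$ be a vector bundle on $(G,H)$ of rank $r\ge1$ and defect $\rho<N$, and
define $\sigma$ by $2\sigma=d(5N+1+\rho)-a-b$. Suppose that $q$ and $B$ satisfy
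\eqref{parameters} and that $N\sigma/q\in a+b+d\ZZ$. Then
$$2\log r\ \ge\ \frac{q^2}{192N}-\log J-O(\Err),\qquad
\Err=1+\frac{q^2\ell}{aB^2}+\frac{q(a+\rho)}N .$$
\end{proposition}

\begin{proof}
We have $2dN\le\sigma\le3dN$. Since $\ell\ge\max(1,q/a)$, $\ell=O(q)$ and
$B\le b$, each of the quantities
$$\frac{q^3}{(aB)^2},\quad\frac{q^3}{N^2},\quad\frac{q^2}{Nb},\quad
\frac{q\ell^2}{N^2},\quad\frac{q^2h}{aB^2}$$
is $O(\Err)$. Put $u=N\sigma/q\ge800dN$ and $\zeta=b/u=q/(a\sigma)$.

We may assume that $\reg E=0$. Then
$E'=E^\vee\otimes\omega_G\otimes H^{N+1+\rho}$ is also $0$-regular. By
Proposition \ref{positive}, the numbers
$$x_\lambda=e_\lambda(E(2dN))/r,\qquad x'_\lambda=e_\lambda(E'(2dN))/r$$
are nonnegative. The trace gives a decomposition
$$E(2dN)\otimes E'(2dN)=(E\otimes E^\vee)(2\sigma)=\sO_G(2\sigma)\oplus F(2dN).$$
Here $F$ is a direct summand of $E\otimes E'\otimes H^{2N}$, so it is
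$0$-regular by Lemma \ref{tensor}(i). Proposition \ref{positive} for $F$ and
Lemma \ref{coefficients} now give the basic inequality
\begin{equation}\label{basic}
s_\kappa(1^{2\sigma})\le r^2\sum_{\lambda,\mu}c^\kappa_{\lambda\mu}\,x_\lambda x'_\mu
\qquad\text{for all }\kappa\subset(b^a).
\end{equation}
Put $g_m=(aB)^m/(aB)_m$. We will estimate from both sides the sum
$$\mathcal S=\sum_{\kappa\ \mathrm{small}}
\zeta^{|\kappa|}\,g_{|\kappa|}\,w_B(\kappa)\,s_\kappa(1^{2\sigma}).$$

\medskip\noindent\emph{Step 1: a lower bound for $\mathcal S$.}
By \eqref{hook} and \eqref{weight}, the term of a partition $\kappa$ of size $m$
equals
$$\frac{(2q)^m}{m!}\ \mathbb P_m(\kappa)\prod_{\square\in\kappa}
\Big(1+\frac{c(\square)}{2\sigma}\Big).$$
Suppose that $\kappa$ is small and $m\ge2q$. Then $|c(\square)|\le\ell\le\sigma$.
Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, \eqref{content} shows that the
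logarithm of the product is at least
$$\frac{m^2}{4a\sigma}-\frac{am}{2\sigma}-\frac{m\ell^2}{4\sigma^2}
\ \ge\ \frac{q^2}{a\sigma}-O(\Err).$$
For $q\ge1$, a Poisson variable of mean $2q$ lies in $[2q,3q]$ with probability
bounded away from zero. By Lemma \ref{tail} we conclude that
\begin{equation}\label{lower}
\log\mathcal S\ge2q+\frac{q^2}{a\sigma}-O(\Err).
\end{equation}

\medskip\noindent\emph{Step 2: an upper bound for $\mathcal S$.}
Substitute \eqref{basic} in the definition of $\mathcal S$. If $\kappa$ is small
and $c^\kappa_{\lambda\mu}\ne0$, then $\lambda$ and $\mu$ are small and
$m=|\lambda|+|\mu|\le3q$. For each such pair $\lambda,\mu$, extend the sum to
all $\kappa$ and apply Lemma \ref{product}. We have
$$\log g_m\le\frac{m^2}{2aB}+\frac{m^3}{(aB)^2},\qquad
\tr(\lambda U\mu U^*)=\frac{|\lambda||\mu|}a+\tr(\lambda^\circ U\mu^\circ U^*),$$
and
$$\frac{m^2}{2aB}-\frac{|\lambda||\mu|}{a(B+h)}
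=\frac{|\lambda|^2+|\mu|^2}{2aB}+O\Big(\frac{q^2h}{aB^2}\Big).$$
By the definition of $J$ it follows that
\begin{equation}\label{upper}
\mathcal S\le r^2\,J\,e^{O(\Err)}\,\mathcal X\,\mathcal X',\qquad
\mathcal X=\sum_{\lambda\ \mathrm{small}}x_\lambda\,\zeta^{|\lambda|}\psi_b(\lambda),
\end{equation}
where $\mathcal X'$ is defined in the same way from the $x'_\lambda$.

\medskip\noindent\emph{Step 3: the Hilbert polynomial.}
Put $t=u-a-b$, a positive multiple of $d$. By Remark \ref{projection}, $\phi_*E$
is a subsheaf of a sum of $rd^N\deg G$ copies of $\sO(\rho)$. Hence
$$\chi(E(2dN+t))=h^0(E(2dN+t))\le
r\,\frac{\deg G}{N!}\prod_{i=1}^N\big(t+d(2N+\rho+i)\big).$$
In Lemma \ref{coefficients}(iv) we have $0<t+b-c(\square)\le u$. As the
$x_\lambda$ are nonnegative, we obtain
\begin{equation}\label{ratio}
\sum_\lambda x_\lambda\,w_b(\lambda)\Big(\frac bu\Big)^{|\lambda|}\le
\frac{\prod_{i=1}^N\big(t+d(2N+\rho+i)\big)}{\prod_{i=1}^a\prod_{j=1}^b(t+i+j-1)} .
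\end{equation}
All factors on the right lie within $2\sigma$ of $u$. Those of the numerator
have mean $u+\sigma-\frac{a+b}2+\frac{d\rho}2$ and variance $d^2(N^2-1)/12$.
Those of the denominator have mean $u-\frac{a+b}2$ and variance
$(a^2+b^2-2)/12$. Expanding the logarithm to second order at $u$, we find that
the logarithm of the right-hand side is
$$\frac{N\sigma}u-\frac N{2u^2}\Big(\sigma^2-(a+b)\sigma
+\frac{d^2(N^2-1)-a^2-b^2+2}{12}\Big)
+O\Big(\frac{Nd\rho}u+\frac{N\sigma^3}{u^3}\Big).$$
The error term is $O(q\rho/N+q^3/N^2)$. Since $a,b\ge2$,
$$d^2(N^2-1)-a^2-b^2+2\ \ge\ d^2(a^2-1)(b^2-1)\ \ge\ \frac9{16}d^2N^2
\ \ge\ \frac{\sigma^2}{16}.$$
Moreover $N(a+b)\sigma/(2u^2)=q^2/(2a\sigma)+O(q^2/(Nb))$. Therefore
\begin{equation}\label{hilbert}
\sum_\lambda x_\lambda\,w_b(\lambda)\,\zeta^{|\lambda|}\le
\exp\Big(q+\frac{q^2}{2a\sigma}-\frac{q^2}{2N}-\frac{q^2}{384N}+O(\Err)\Big).
\end{equation}

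The same computation applies to $u'=u-6dN$. Write $u/u'=e^\theta$, so that
$\theta\ge6dN/u\ge2q/N$ and $\theta=O(q/N)$. Then \eqref{hilbert} holds with
$\zeta$ and $q$ replaced by $e^\theta\zeta$ and $e^\theta q$. This changes the
quadratic terms by $O(q^3/N^2)$, and $e^\theta q-\theta q=q+O(q^3/N^2)$. Hence
\eqref{hilbert} remains true if each term on the left is multiplied by
$e^{\theta(|\lambda|-q)}$.

For $q\le|\lambda|\le3q$ we have
$|\lambda|^2-q^2\le4q(|\lambda|-q)\le2N\theta(|\lambda|-q)$. So every small
$\lambda$ satisfies
$$e^{|\lambda|^2/(2N)}\le e^{q^2/(2N)}\big(1+e^{\theta(|\lambda|-q)}\big).$$
It follows that
\begin{equation}\label{X}
\log\mathcal X\le q+\frac{q^2}{2a\sigma}-\frac{q^2}{384N}+O(\Err).
\end{equation}
By Remark \ref{projection} the same argument applies to $E'$, so \eqref{X} also
holds for $\mathcal X'$. The proposition follows from \eqref{lower},
\eqref{upper} and \eqref{X}.
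\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $\gamma>0$ with the following property. Let
$2\le a\le b$, let $H$ be any ample line bundle on $G$, and let $E$ be a nonzero
vector bundle on $G$ with $\df E\le\gamma\,a\sqrt{ab}$. Then
$$\rk E\ \ge\ \Big(\frac{2b}a\Big)^{\gamma a^2}.$$
\end{theorem}

\begin{proof}
Put $r=\rk E$, $\rho=\df E$ and $\beta=b/a$. We will apply Proposition
\ref{master}, writing $y=q^2/N$. The condition $N\sigma/q\in a+b+d\ZZ$ can be
met in any interval $[q_0,2q_0]$ with $q_0\le N$, because $N\sigma/q$ then runs
over an interval of length at least $\sigma/2\ge d$.

\medskip\noindent\emph{Case 1: $\beta$ is large.}
Assume that $\rho\le a\sqrt N$. Put
$$\eta=\frac{10^{-18}}{48000},\qquad q_0=a^2\sqrt{\eta\beta\log\beta},\qquad
B=\lceil a\beta^{4/5}\rceil,$$
and take $q\in[q_0,2q_0]$. Then $\eta a^2\log\beta\le y\le4\eta a^2\log\beta$.
If $\beta$ exceeds a suitable absolute constant, we have $\rho<N$ and $q\ge a^2$,
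hence $\ell\le400q/a$, and \eqref{parameters} holds. Moreover
$$\frac{q^2\ell}{aB^2}=O\big(a^2\beta^{-1/10}(\log\beta)^{3/2}\big)=O(a^2),
\qquad\frac{q(a+\rho)}N\le2a\sqrt y .$$
Thus $\Err=O(a^2\sqrt{\log\beta})$.

We now estimate $J$. Let $\lambda$ and $\mu$ be small. From \eqref{weight},
\eqref{content} and the inequalities $-x-x^2\le\log(1-x)\le-x$ for $|x|\le1/2$,
we get
$$\log\frac{\psi_B(\lambda)}{\psi_b(\lambda)}\le
-\frac{\|\lambda^\circ\|^2}{2B}+\frac{\|\lambda^\circ\|^2}{2b}
+\frac{3aq}B+\frac{3q\ell^2}{b^2}.$$
The last two terms are $O(a^2)$. We also have
\begin{equation}\label{norm}
\|\lambda^\circ\|^2\le\lambda_1|\lambda|\le3q\ell\le1200\,q^2/a,
\end{equation}
and likewise for $\mu$. So replacing $B+h$ by $B$ in the integral in \eqref{J}
changes the exponent by at most $3q\ell a/B^2=O(a^2)$. Completing the square, we
find that $\log J\le\max\Phi(\lambda,\mu)+O(a^2)$, where
$$\Phi(\lambda,\mu)=\frac{\|\lambda^\circ\|^2+\|\mu^\circ\|^2}{2b}
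+\log\int\exp\Big(-\frac{\|\lambda^\circ+U\mu^\circ U^*\|^2}{2B}\Big)\,dU .$$

We claim that $\Phi(\lambda,\mu)\le y/400$. By symmetry we may assume that
$\|\lambda^\circ\|\ge\|\mu^\circ\|$. If $\|\lambda^\circ\|^2\le q^2/(400a)$, the
claim holds because the integral is at most $1$. Otherwise put
$p=\lceil10^{-9}a\rceil\le a/2$ and $\Gamma=\lambda_p-\lambda_{a+1-p}$. Then
$$\frac{q^2}{400a}<\|\lambda^\circ\|^2\le\sum_i(\lambda_i-\lambda_p)^2
\le a\Gamma^2+2(p-1)\ell^2\le a\Gamma^2+\frac{q^2}{800a}.$$
So $\Gamma^2\ge q^2/(800a^2)$, and for large $\beta$
$$\frac{8aB}{\Gamma^2}\le\frac{12800\,\beta^{-1/5}}{\eta\log\beta}\le\beta^{-1/5}.$$
By Lemma \ref{unitary}(ii) with $\tau=1/(2B)$, the second term of $\Phi$ is at
most $-10^{-19}a^2\log\beta$. By \eqref{norm}, the first term is at most
$1200y\le4800\eta a^2\log\beta=10^{-19}a^2\log\beta$. Hence $\Phi\le0$, and the
claim is proved.

Proposition \ref{master} now gives
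$$2\log r\ge\Big(\frac1{192}-\frac1{400}\Big)\eta a^2\log\beta
-O\big(a^2\sqrt{\log\beta}\big).$$
So there are absolute constants $\beta_0>1$ and $\gamma_1>0$ such that
$\log r\ge\gamma_1a^2\log(2\beta)$ whenever $\beta\ge\beta_0$ and
$\rho\le a\sqrt N$.

\medskip\noindent\emph{Case 2: $\beta\le\beta_0$ and $a$ is large.}
Let $\epsilon>0$ be a small absolute constant, to be fixed below. Assume that
$a\ge\epsilon^{-2}$ and $\rho\le\epsilon^2a^2$. Take $B=b$ and
$q\in[\epsilon a^2,2\epsilon a^2]$. Then $\ell\le400\sqrt q\le600\sqrt\epsilon\,a$,
so \eqref{parameters} holds if $\epsilon$ is small. We have
$$\frac{q^2\ell}{ab^2}=y\,\frac\ell b=O(y\sqrt\epsilon),\qquad
\frac{q(a+\rho)}N=y\,\frac{a+\rho}q\le2\epsilon y .$$
The fraction in \eqref{J} now equals $1$. For small $\lambda$ and $\mu$ we have
$\|\lambda^\circ\|^2\le3q\ell$, and the entries of $\mu^\circ$ are at most
$\ell$ in absolute value. By Lemma \ref{unitary}(i),
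$$\log J=O\Big(\frac{q\ell^3}{ab^2}\Big)=O\Big(\frac{q^2\ell}{ab^2}\Big)
=O(y\sqrt\epsilon).$$
Proposition \ref{master} gives $2\log r\ge y/192-O(1+y\sqrt\epsilon)$. Fix
$\epsilon$ so small that this is at least $y/400-O(1)$. We have
$y\ge\epsilon^2a^2/\beta_0$. So there are absolute constants $a_0$ and
$\gamma_2>0$ such that $\log r\ge\gamma_2a^2\log(2\beta)$ whenever
$\beta\le\beta_0$, $a\ge a_0$ and $\rho\le\epsilon^2a^2$.

\medskip\noindent\emph{Conclusion.}
Only finitely many pairs $(a,b)$ satisfy $a<a_0$ and $\beta\le\beta_0$. Choose
$$0<\gamma\le\min\big(1,\ \gamma_1,\ \gamma_2,\ \epsilon^2/\sqrt{\beta_0}\big)$$
such that $\gamma a\sqrt N<1$ and $(2\beta)^{\gamma a^2}\le2$ for all these
pairs. For them, the hypothesis of the theorem forces $\rho=0$, and then $r\ge2$
by Remark \ref{projection} and Example \ref{examples}. All other pairs are
covered by Cases 1 and 2.
\end{proof}

\begin{corollary}\label{ulrich}
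Every Ulrich bundle on $G$, for any polarization, has rank at least
$(2b/a)^{\gamma a^2}$. For the Pl\"ucker embedding,
$$\gamma\,a^2\log\frac{2b}a\ \le\ \log\uc(G)\ \le\ \binom a2\log b .$$
In particular, if $b\ge a^{1+\varepsilon}$ with $\varepsilon>0$, then
$$\frac{\gamma\varepsilon}{1+\varepsilon}\,a^2\log b\ \le\ \log\uc(G)
\ \le\ \frac12\,a^2\log b .$$
\end{corollary}

\begin{proof}
Ulrich bundles have defect zero, so Theorem \ref{main} applies. The upper bound
is given by the bundle of \cite{CM} recalled in Example \ref{examples}.
\end{proof}

\begin{example}
On $G(k,2k+1)$, which has dimension $N=(k+1)^2$, we get
$2^{\gamma N}\le\uc(G)\le N^{N/4}$. More generally, let $E$ be a bundle on this
Grassmannian without intermediate cohomology, twisted so that $H^0(E(-1))=0$ and
$H^0(E)\ne0$. Then $\phi_*E$ splits by Horrocks' theorem, and $\df E=\reg E$. So
either $\rk E\ge2^{\gamma N}$ or $\reg E>\gamma N$.
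\end{example}

\section{Ulrich bundles on $G(1,n)$}

In this section $a=2$, $b=n-1\ge2$ and $H=\sO_G(1)$. Corollary \ref{ulrich}
shows that the Ulrich complexity is at least a positive power of $n$, and we now
prove that it grows linearly. As in \cite{AM}, we use Le Potier's vanishing
theorem and, for $1\le j\le b$, the following exact sequences derived from
\eqref{univ}:
\begin{gather}
0\to{\textstyle\bigwedge^{b-j}}S(-1)\to{\textstyle\bigwedge^j}V\otimes\sO_G\to
\dots\to V\otimes S^{j-1}Q\to S^jQ\to0,\tag{$R_j$}\\
0\to S^jQ(-j)\to V^*\otimes S^{j-1}Q(1-j)\to\dots\to
{\textstyle\bigwedge^j}V^*\otimes\sO_G\to{\textstyle\bigwedge^j}S\to0.
\tag{$R_j^\vee$}
\end{gather}
Let $E$ be an Ulrich bundle of rank $r$. By Serre duality $E'=E^\vee(b-1)$ is
also Ulrich. The Hilbert polynomial of $E$ gives $c_1(E)=r(b-1)/2$. We put
$$m_i=h^i(E\otimes Q(-i-1)),\qquad 0\le i\le2b,$$
and call a bundle \emph{acyclic} if all its cohomology vanishes.

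\begin{lemma}\label{diagonal}
With this notation:
\begin{itemize}
\item[(i)] Let $T$ be $Q$ or an exterior power of $S$, and let
$-2b-1\le t\le-1$. Then $H^p(E\otimes T(t))=0$ for $p\ne-t-1$.
\item[(ii)] Let $0\le j\le b$ and $-2b\le t\le-j-1$. If $m_i=0$ for
$-t-j\le i\le-t-1$, then $E\otimes S^jQ(t)$ is acyclic.
\item[(iii)] $\displaystyle r\binom{2b-2}{b-1}
=b\sum_{i=1}^{2b-1}\binom{2b-2}{i-1}m_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of tensor products of exterior powers of $Q$ and
$S$. We first show that $H^p(E\otimes T(t))=0$ for $T\in\mathcal T$, $p\ge1$ and
$t\ge-p$. We use descending induction on $p$ and, for fixed $p$, induction on
the number of factors of $T$. With no factors, this is the $0$-regularity of
$E$. Let $T=T_1\otimes T_2$, with $T_1$ an exterior power. By \eqref{univ} and
its dual, $T_1$ is the quotient of a trivial bundle by a subbundle that has a
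filtration with quotients of the form $T'(-1)$, $T'\in\mathcal T$. The desired
vanishing therefore follows from that of $H^p(E\otimes T_2(t))$ and of the
groups $H^{p+1}(E\otimes T'\otimes T_2(t-1))$.

This proves (i) for $p\ge-t$. The group $H^p(E\otimes T(t))$ is dual to
$H^{2b-p}(E'\otimes T^\vee(-t-2b-1))$, and $T^\vee(1)\in\mathcal T$ for $T$ as
in (i). So the same statement for $E'$ proves (i) for $p\le-t-2$.

We prove (ii) by induction on $j$. For $j=0$ it is the Ulrich condition, and for
$j=1$ it follows from (i). Let $j\ge2$. By induction, the middle terms of
$(R_j)\otimes E(t)$ and of $(R_j^\vee)\otimes E(t+j)$ are acyclic. Hence
$$H^{p+j}\big(E\otimes{\textstyle\bigwedge^{b-j}}S(t-1)\big)\cong
H^p\big(E\otimes S^jQ(t)\big)\cong
H^{p-j}\big(E\otimes{\textstyle\bigwedge^j}S(t+j)\big).$$
By (i), the left group vanishes unless $p=-t-j$, and the right one vanishes
unless $p=-t-1$. Since $j\ge2$, the middle group vanishes for all $p$.

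For (iii), let $Y\subset G$ be a smooth surface cut out by $2b-2$ hyperplanes.
The Koszul complex and (i) give $\chi(Y,E(-2))=0$ and
$$\chi(Y,E\otimes Q(-2))=-\sum_{i=1}^{2b-1}\binom{2b-2}{i-1}m_i .$$
By Riemann--Roch, $\chi(Y,E\otimes Q(-2))-2\chi(Y,E(-2))$ is a linear function
of $r$ and $c_1(E)$. So the sum is $r$ times a constant depending only on $b$.
To find the constant, take the Ulrich bundle $E=S^{b-1}Q$, of rank $b$. Then
$E\otimes Q=S^bQ\oplus S^{b-2}Q(1)$, and Bott's theorem gives $m_b=1$ and
$m_i=0$ for the other $i$ between $1$ and $2b-1$.
\end{proof}

\begin{theorem}\label{lines}
Let $E$ be an Ulrich bundle of rank $r$ on $G(1,n)$, with $n\ge3$.
\begin{itemize}
\item[(i)] We have $r>n/2$. Hence $n/2<\uc(G(1,n))\le n-1$.
\item[(ii)] If $H^{n-1}(E\otimes Q(-n))\ne0$, then $r\ge n-1$, with equality if
and only if $E\cong S^{n-2}Q$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with (ii), whose hypothesis is $m_b\ne0$. Lemma \ref{diagonal}(iii)
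gives $r\ge b$. If $r=b$, it also gives $m_i=0$ for $1\le i<b$. We then lift a
cohomology class to a morphism as in \cite[Theorem 3.2]{AM}. By Lemma
\ref{diagonal}(ii), the middle terms of $(R_1^\vee)\otimes E(-b)$ and
$(R_{b-1})\otimes E(1-b)$ are acyclic, so
$$0\ne H^b(E\otimes Q(-b-1))\cong H^{b-1}(E\otimes S(-b))
\cong H^0(E\otimes S^{b-1}Q(1-b)).$$
The last group is $\mathrm{Hom}(S^{b-1}Q,E)$. The bundle $S^{b-1}Q$ is slope
stable, being irreducible homogeneous (\cite{Um}). The bundle $E$ is slope
semistable, being Ulrich (\cite{CH}). The two have the same rank and first Chern
class, so a nonzero morphism between them is an isomorphism.

For (i), suppose that $r\le n/2=(b+1)/2$. Then $r<b$, and $m_b=0$ by (ii). Le
Potier's theorem (\cite[Theorem 7.3.5]{La}) says that
$H^p(X,\omega_X\otimes F)=0$ for $p\ge\rk F$ when $F$ is an ample bundle on a
smooth projective variety $X$. Apply it on $X=\PP(Q)\subset\PP^n\times G$, with
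$F$ the pull-back of $E(s)$ twisted by $\sO_{\PP^n}(3)$. This bundle is ample
for $s\ge1$, because $E$ is globally generated. The direct image of
$\omega_X\otimes F$ on $G$ is $E\otimes Q(s-b-1)$, and the higher direct images
vanish. Hence $m_i=0$ for $r\le i\le b-1$.

By Serre duality, replacing $E$ by $E'$ replaces $m_i$ by $m_{2b-i}$. Altogether
we get
$$m_i=0\qquad\text{for } r\le i\le2b-r .$$
Since $2r\le b+1$, this range contains all $i$ with $r\le i\le r+b-1$. By Lemma
\ref{diagonal}(ii), the bundle $E(-r-b)\otimes\Sigma^\alpha Q$ is acyclic
whenever $b\ge\alpha_1\ge\alpha_2\ge0$. These $\Sigma^\alpha Q$ generate $K(G)$,
so $\chi(E(-r-b)\cdot x)=0$ for every $x\in K(G)$. Taking for $x$ the class of a
point gives $r=0$, a contradiction.
\end{proof}

\begin{example}
For $n=3,4$, Theorem \ref{lines} gives $\uc(G(1,n))=n-1$. The same holds for
$n=5$, where $r\ge3$ and the equality $c_1(E)=3r/2$ forces $r$ to be even.
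\end{example}

\begin{remark}
The constant $\gamma$ produced by the proof of Theorem \ref{main} is very small,
and we have not tried to optimize it. When $b/a$ is bounded, a factor of order
$\log a$ remains between our two bounds for $\log\uc(G)$. We do not know whether
the homogeneous bundles of \cite{CM} always attain the minimum, that is, whether
$\uc(G)=b^{a(a-1)/2}$.
\end{remark}

\end{document}
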